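\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{booktabs}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\push}{\mathsf{push}}

\title{On the Optimality of Greedy Online Routing in Clos Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When unsplittable flows reach a data-centre network one at a time, each has to be committed to a path before the next is known. An online router is judged by its \emph{competitive ratio}, the worst-case ratio between its congestion and that of the best offline routing. For three-stage Clos networks, Ferreira, Atre, Sherry, Dinitz and Sobrinho [2025] showed that the greedy rule has ratio at most $3$ and that no online algorithm has ratio below $2$. We close this gap for deterministic algorithms: the answer is $3$. With $N$ middle switches the optimal ratio is exactly $3-\frac{4}{N+1}$ when $N$ is odd, and it lies between $3-\frac{6}{N+2}$ and $3-\frac{2}{N}$ when $N$ is even. If flows may terminate, we show that $3$ remains optimal for randomised algorithms, even when they are told in advance that congestion $1$ is achievable. If flows never terminate, we raise the lower bound for such algorithms from $2$ to $\frac52$. Finally, when every job uses $k\ge 2$ resources instead of two links, we prove that the optimal deterministic ratio is $k+1$.
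\end{abstract}

\section{Introduction}

The problem is to route a stream of flows through a switching network without overloading any link. In the three-stage network of \citet{Clos53}, which underlies most data-centre topologies, a flow enters at an input switch, crosses one of $N$ middle switches, and leaves at an output switch. The router only chooses the middle switch. If flows could be split, spreading each of them evenly over the middle switches would be optimal. In practice a flow follows a single path, and this path is fixed before later flows are known.

The quality of a routing is its \emph{congestion}, the largest total demand on a link. The obvious online rule sends each flow along a currently least congested path. A short count, familiar from multirate switching \citep{MT89}, shows that this rule loses a factor of at most $3$. Fewer than half of the links at the input switch carry more than twice the optimum, and the same holds at the output switch. Some path therefore avoids all these links, and the new flow adds at most the optimum once more.

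It is natural to hope for a better rule. The same kind of count gives the factor $2$ of list scheduling on identical machines \citep{Graham66}, and there cleverer online algorithms do achieve a smaller constant \citep{BFKV95,Albers99,FW00}. They keep the machines unevenly loaded on purpose, so that a large job always finds a light one.

Recently, \citet{FADSS25} studied minimum congestion routing in Clos networks both offline and online. Offline, they gave a $\frac95$-approximation and proved that a factor below $\frac32$ is NP-hard. Online, they proved that no algorithm, deterministic or randomised, has ratio below $2$, and they observed that the greedy rule has ratio at most $3$. To our knowledge these are still the best online bounds. In particular it has been open whether any online algorithm beats the greedy rule.

\subsection{Our Problem and Results}

We determine the optimal deterministic competitive ratio. Let $\rho(N)$ be the best ratio that can be guaranteed in all Clos networks with $N$ middle switches. Theorem~\ref{thm:main} shows that
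\[
1+\frac{N-1}{\lfloor N/2\rfloor+1}\;\le\;\rho(N)\;\le\;1+\frac{N-1}{\lceil N/2\rceil},
\]
where the upper bound is attained by the greedy rule. The two sides coincide for odd $N$, and both tend to $3$. So, in contrast with scheduling on identical machines, planned imbalance does not help.

The proof has two parts. First, an adversary who controls many input switches can confine the flows of one of them to a prescribed set of about half of the middle switches, provided that each flow is as large as the current optimum. Second, we give a sequence of geometrically growing demands that has this property throughout and that no online algorithm can place on so few middle switches. The second part rests on a simple potential: the number of links that are too full for one more flow. It never decreases from one scale of demands to the next, and the adversary can make it increase again and again.

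We then turn to algorithms that may toss coins and that are promised an offline congestion of at most $1$. Theorem~\ref{thm:random} shows that congestion $3-O(1/N)$ is still unavoidable if flows may terminate, and that congestion $\frac52$ is unavoidable if they do not. Table~\ref{tab:results} summarises the picture. Its last row is the one setting that we do not settle.

\begin{table}[htbp]
\centering
\begin{tabular}{llccc}
\toprule
Flows & Algorithms & Lower bound in \citep{FADSS25} & This work & Greedy\\
\midrule
permanent & deterministic & $2$ & $3$ & $3$\\
temporary & randomised, or $\OPT\le1$ promised & $2$ & $3$ & $3$\\
permanent & randomised, or $\OPT\le1$ promised & $2$ & $5/2$ & $3$\\
\bottomrule
\end{tabular}
\caption{Bounds for online routing, in the worst case over the size of the network.}
\label{tab:results}
\end{table}

Finally, a flow can be seen as a job that occupies two resources on the machine chosen for it. Theorem~\ref{thm:k} extends our main result to jobs that occupy $k\ge2$ resources: the greedy ratio $k+1$ is optimal.

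\subsection{More Relevant Literature}

Routing in a Clos network is a weighted form of bipartite edge colouring. Most work fixes the link capacity and minimises the number of middle switches, following a conjecture of \citet{CR91}; see \citep{CG07,FS08,KS15} and the recent asymptotic results of \citet{GK26}. \citet{CG07} also treat the online version of that problem. These bounds concern a different objective and do not determine the congestion when the number of middle switches is fixed.

For unweighted online edge colouring, \citet{BMN92} proved that the greedy algorithm is optimal on sufficiently large graphs. We borrow their device of creating many vertices with the same colours and joining them to a new vertex. With unit demands this device gives only the ratio $2$, which is also the best possible bound for such demands. The additional unit comes from the way we combine the device across scales.

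Batches of jobs of growing size are standard in lower bounds for online scheduling, starting with \citet{FKT89}. For temporary jobs on identical machines, \citet{AE04} showed that list scheduling is optimal, and Theorem~\ref{thm:random}(1) is a counterpart of this for Clos networks. Our passage to randomised algorithms repeats a random instance on disjoint switches, as in \citep{FADSS25}. The model of Section~\ref{sec:k} is a sparse case of online vector scheduling \citep{IKKP15}.

\section{Preliminaries}\label{sec:pre}

We write $[n]=\{1,\dots,n\}$. The Clos network $C(N,R)$ has $R$ input switches, $R$ output switches and $N\ge2$ middle switches. Every input or output switch has one link to each middle switch and serves $N$ servers, indexed by $[N]$. A \emph{flow} $e$ has a source server at an input switch, a destination server at an output switch, and a demand $w_e\in(0,1]$. As in \citep{FADSS25}, an input is \emph{legal} if the total demand at each server is at most $1$ at all times.

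We view a flow as an edge between its input and output switch, and we call the middle switches \emph{colours}. A routing gives each edge a colour in $[N]$. The \emph{load} of colour $i$ at a vertex $v$ is the total demand of the edges at $v$ that have colour $i$. The \emph{congestion} is the largest load, and $\OPT$ is the smallest congestion of a routing.

An online algorithm knows $N$ and $R$. It sees the flows one by one, including their servers, and colours each of them irrevocably. A deterministic algorithm is \emph{$c$-competitive} if its congestion is at most $c\cdot\OPT$ on every legal input. Every prefix of an input is an input, so this inequality holds at every moment, with $\OPT$ referring to the flows seen so far. We define
\[
\rho(N)=\inf\{c:\text{ for every $R$, some deterministic algorithm is $c$-competitive on } C(N,R)\}.
\]
Flows are \emph{permanent} unless we say otherwise. \emph{Temporary} flows may also depart, at times unknown to the algorithm. In that case loads count only the flows that are present, the congestion is the maximum over time, and the offline routing may not recolour a flow either.

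The algorithm \textsc{Greedy}, called Unsorted Greedy in \citep{FADSS25}, gives each edge a colour that minimises the largest current load of that colour at the endpoints of the edge. The next two lemmas are elementary and are proved in the appendix. For use in Section~\ref{sec:k}, they allow edges with $k\ge 2$ endpoints; in a Clos network $k=2$. The first is the known count behind the factor $3$, with its dependence on $N$ kept.

\begin{lemma}\label{lem:greedy}
If every edge has $k$ endpoints, the congestion of \textsc{Greedy} is at most $\big(1+\frac{N-1}{\lceil N/k\rceil}\big)\OPT$, for permanent and for temporary flows.
\end{lemma}

Call a sequence of edges \emph{acyclic} if the endpoints of each edge lie in pairwise different connected components of the graph formed by the earlier edges. An isolated vertex counts as a component, and edges that have departed are included.

\begin{lemma}\label{lem:acyclic}
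Consider an acyclic sequence of edges, and partition the edges at each vertex into at most $N$ classes. There is a colouring with $N$ colours in which, at every vertex, edges of different classes have different colours.
\end{lemma}

Taking the servers as classes shows that every legal acyclic input has $\OPT\le1$.

All our lower bounds for Clos networks are built from one move. A \emph{pool} is a set of input switches that lie in pairwise different components and have the same history. That is, they have seen the same sequence of arrivals and departures, with the same source server indices, demands and colours. Any set of unused input switches is a pool.

Let $s\in[N]$ be a server index that has room for a further demand $w$ at the members of the pool. Let $d\le N\lfloor 1/w\rfloor$ be a positive integer and let $S\subseteq[N]$. For a positive integer $p$, the move $\push(s,w,d,S)$ takes $dNp$ members of the pool and splits them into $Np$ groups of size $d$. For each group it takes an unused output switch $y$ and presents one flow of demand $w$ from server $s$ of each member of the group to $y$. The bound on $d$ lets us choose the destination servers legally. The input remains acyclic.

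\begin{lemma}\label{lem:push}
Let $h$ be a positive integer with $h\,(N-|S|)<d$. If the congestion of the algorithm is below $(h+1)w$ after $\push(s,w,d,S)$, then there is a pool of $p$ switches, taken from the old pool, whose new flow has a colour in $S$.
\end{lemma}

\begin{proof}
At the output switch of a group, each colour is used by at most $h$ of the $d$ flows. Since $h(N-|S|)<d$, one of these flows has a colour in $S$. Choose one such flow in each group. Of the $Np$ chosen flows, at least $p$ have the same colour. The input switches of these $p$ flows have the same history. They lie in different components because they come from different groups.
\end{proof}

After a push we continue with the new pool, and the other switches involved receive no further flows. Hence the arrivals at any input switch form a prefix of the arrivals at the members of the current pool. We always have $d\le N^2$. For $\ell$ pushes it therefore suffices to start with a pool of $N^{3\ell}$ switches and to take $p=N^{3(\ell-i)}$ in the $i$-th push. This uses at most $N^{3\ell}$ output switches, so $\ell$ pushes can be carried out in $C(N,N^{3\ell})$.

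Throughout Sections~\ref{sec:ratio} and~\ref{sec:random} we put
\[
q=\lfloor N/2\rfloor+1 .
\]
We will repeatedly use that every set $T$ of $q$ colours satisfies $2(N-|T|)<N$.

\section{Characterising the Competitive Ratio}\label{sec:ratio}

\subsection{Main Result}

\begin{theorem}\label{thm:main}
For every $N\ge2$,
\[
1+\frac{N-1}{\lfloor N/2\rfloor+1}\;\le\;\rho(N)\;\le\;1+\frac{N-1}{\lceil N/2\rceil}.
\]
In particular, $\rho(N)=3-\frac{4}{N+1}$ for odd $N$, and $3-\frac{6}{N+2}\le\rho(N)\le3-\frac2N$ for even $N$. The lower bound holds even if the flows form a forest and arrive in non-decreasing order of demand.
\end{theorem}

\begin{corollary}\label{cor:three}
For no constant $c<3$ is there a deterministic online algorithm that is $c$-competitive in all Clos networks. For odd $N$, \textsc{Greedy} has the best possible ratio.
\end{corollary}

The bound of Theorem~\ref{thm:main} exceeds the previous lower bound of $2$ as soon as $N\ge5$. For example, $\rho(5)=\frac73$, $\rho(7)=\frac52$ and $\rho(15)=\frac{11}{4}$.

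\subsection{Roadmap for the Proof of Theorem~\ref{thm:main}}

The upper bound is Lemma~\ref{lem:greedy} with $k=2$. For the lower bound we fix a set $T$ of $q$ colours and push a predetermined sequence of demands into $T$. The sequence is divided into stages, and all demands of stage $j$ equal $\lambda_j$. We make sure that $\OPT\le\lambda_j$ throughout stage $j$. An algorithm with ratio below $3$ then cannot give three flows of the stage the same colour at one switch, and Lemma~\ref{lem:push} applies.

It may help to see the case $N=5$, $q=3$ and $c=\frac94$ first. Use four stages with four demands each, of sizes proportional to $1,5,25,125$. All earlier demands together are smaller than one current demand, so five colours suffice for offline congestion $\lambda_j$. Call a colour heavy after stage $j$ if its load exceeds $\frac54\lambda_j=\frac14\lambda_{j+1}$. In the next stage a heavy colour can accept only one flow, and is heavy again if it does. Any other colour can accept two flows, and is heavy if it does. Since four flows go to three colours, the number of heavy colours grows in every stage. After four stages it would be $4$, which is impossible.

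As $c$ approaches the bound of the theorem, the adversary can no longer afford $q+1$ flows in every stage. It presents $q$ flows in most stages, which is enough to preserve the number of heavy colours, and one more flow in every $D$-th stage. The following lemma shows that this keeps the optimum at the current demand.

\begin{lemma}\label{lem:packing}
Let $r,M,D,J$ be positive integers with $r+M+1=N$, and let $\gamma\ge2$. Suppose that $a=\frac{r}{\gamma-1}$ satisfies
\[
M-1<a<M\qquad\text{and}\qquad \frac{1}{\gamma^D-1}\le M-a .
\]
For $j\in[J]$, let stage $j$ consist of $n_j$ items of size $\lambda_j=\gamma^{j-J}$, where $n_j=r+1$ if $D$ divides $j$ and $n_j=r$ otherwise. Then for every $j\in[J]$ the items of stages $1,\dots,j$ fit into $N$ bins of capacity $\lambda_j$.
\end{lemma}

\begin{proof}
Measure sizes in units of $\lambda_j$. Each item of stage $j$ gets its own bin, which leaves $B=N-n_j$ bins for the earlier stages. Let
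\[
\beta=\sum_{1\le i<j,\ D\mid i}\gamma^{i-j}
\]
be the total size of the additional items in the earlier stages. We first check that
\begin{equation}\label{eq:beta}
\beta\le\min\{B-a,\,1\}.
\end{equation}
If $D$ divides $j$, then $B=M$ and $\beta\le\frac1{\gamma^D-1}\le B-a<1$. Otherwise $B=M+1$ and $\beta\le\frac1{\gamma-1}\le1<B-a$.

Now insert the earlier items in non-increasing order of size, each into any of the $B$ bins in which it fits. Consider an item of stage $i<j$, and let $x=\gamma^{i-j}\in(0,1)$ be its size. This item and those inserted before it belong to stages $i,\dots,j-1$, so their total size is at most
\[
r\sum_{t=1}^{j-i}\gamma^{-t}+\beta=a(1-x)+\beta .
\]
By \eqref{eq:beta}, $\beta$ is at most the convex combination $(1-x)(B-a)+x\cdot1$. The total is therefore at most $B(1-x)+x$. If the item fitted nowhere, each of the $B$ bins would hold more than $1-x$, and the total would exceed $B(1-x)+x$. Hence every item fits.
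\end{proof}

We now prove the lower bound, separating the small networks from the general case.

\medskip
\noindent{\bf Case 1: $N\le4$}
\medskip

Here the claimed bound is at most $2$. Perform $\push(1,1,N,\{1\})$ and then $\push(2,1,N,\{1\})$. The input is legal and acyclic, so $\OPT=1$. If the congestion stayed below $2$, Lemma~\ref{lem:push} with $h=1$ would apply to both pushes and produce a switch with two unit flows of colour $1$, a contradiction. Thus $\rho(N)\ge2$.

\medskip
\noindent{\bf Case 2: $N\ge5$}
\medskip

Put $M=N-q-1$. Then $1\le M<q$, and the claimed bound equals $1+\frac{N-1}{q}=2+\frac Mq$. It suffices to rule out every ratio $c$ with
\[
2+\frac{M-1}{q}<c<2+\frac Mq .
\]
Note that $2<c<3$. Define
\[
\gamma=\frac{c-1}{c-2}>2,\qquad r=q,\qquad a=\frac{r}{\gamma-1}=q(c-2).
\]
Then $M-1<a<M$. Choose $D$ with $\frac{1}{\gamma^D-1}\le M-a$ and let $J=(q+1)D$. Let $n_j$ and $\lambda_j$ be as in Lemma~\ref{lem:packing}. By that lemma, all the items fit into $N$ bins of capacity $\lambda_J=1$. Fix such a packing, and let $s(z)\in[N]$ be the bin of item $z$.

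Suppose that a deterministic algorithm is $c$-competitive on $C(N,N^{3\ell})$, where $\ell=\sum_j n_j$. Fix a set $T$ of $q$ colours. For $j=1,\dots,J$, and for each item $z$ of stage $j$ in turn, the adversary performs $\push(s(z),\lambda_j,N,T)$. The choice of $s(z)$ makes the input legal.

\begin{claim}\label{clm:opt}
Throughout stage $j$ we have $\OPT\le\lambda_j$.
\end{claim}

\begin{proof}
The flows at an input switch correspond to some of the items of stages $1,\dots,j$. By Lemma~\ref{lem:packing} they can be partitioned into at most $N$ classes of total demand at most $\lambda_j$ each. An output switch has at most $N$ flows, each of demand at most $\lambda_j$, and we put them into separate classes. The input is acyclic, so Lemma~\ref{lem:acyclic} gives a routing of congestion at most $\lambda_j$.
\end{proof}

Consequently the congestion of the algorithm is at most $c\lambda_j<3\lambda_j$ throughout stage $j$. Lemma~\ref{lem:push} with $h=2$ thus applies to every push, and the adversary reaches the end of stage $J$ with a non-empty pool. Let $v$ be a member of that pool. In each stage $j$, the switch $v$ has received $n_j$ flows of demand $\lambda_j$, all with colours in $T$.

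Call a colour of $T$ \emph{heavy after stage $j$} if its load at $v$ at the end of that stage exceeds $(c-1)\lambda_j$. Let $b_j$ be the number of such colours. No colour is heavy after stage $0$, so $b_0=0$.

\begin{claim}\label{clm:potential}
For every $j\in[J]$, $\;b_j\ge b_{j-1}+n_j-q$.
\end{claim}

\begin{proof}
Fix a colour $i\in T$, and let $m_i$ be the number of flows of stage $j$ that it receives at $v$. Let $\chi_i$ and $\chi_i'$ be the indicators that $i$ is heavy after stage $j-1$ and after stage $j$, respectively. We show that
\begin{equation}\label{eq:colour}
m_i\le1-\chi_i+\chi_i' .
\end{equation}

Suppose that $\chi_i=1$. At the start of stage $j$ the load of $i$ exceeds $(c-1)\lambda_{j-1}=(c-2)\lambda_j$. Two more flows would raise it above $c\lambda_j$, so $m_i\le1$. If $m_i=1$, the load exceeds $(c-1)\lambda_j$, and $\chi_i'=1$.

Suppose that $\chi_i=0$. Since $c<3$, we have $m_i\le2$. If $m_i=2$, the load is at least $2\lambda_j>(c-1)\lambda_j$, and $\chi_i'=1$.

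This proves \eqref{eq:colour}. Summing it over $i\in T$ gives $n_j\le q-b_{j-1}+b_j$.
\end{proof}

Exactly $q+1$ of the stages have $n_j=q+1$, and the others have $n_j=q$. Claim~\ref{clm:potential} therefore gives $b_J\ge q+1$, although $T$ has only $q$ colours. This contradiction completes the proof of Theorem~\ref{thm:main}.

\begin{remark}\label{rem:size}
For $c=2+\frac Mq-\frac1{2q}$ we have $M-a=\frac12$, so $D=2$ works and $\ell\le2(q+1)^2$. Thus the lower bound $3-O(1/N)$ holds for $R=N^{O(N^2)}$. The networks are large, as they are in the lower bound of \citet{BMN92}. We make no claim about networks in which $R$ is polynomial in $N$.
\end{remark}

\section{Randomised Algorithms and a Known Optimum}\label{sec:random}

\subsection{Main Result}

The adversary of Section~\ref{sec:ratio} exploits that the algorithm has to be competitive at every scale. An operator may care only about the congestion itself, and may be content with any bound that holds when the optimum is at most $1$. The operator may also randomise. The next theorem covers both relaxations at once. Its inputs are fixed before the algorithm tosses its coins.

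\begin{theorem}\label{thm:random}
Consider either of the following settings:
\begin{enumerate}
\item[(1)] flows are temporary, $N\ge12$, and $c=3-\frac{9}{\lfloor N/3\rfloor}$;
\item[(2)] flows are permanent, $N\ge11$, and $c=\frac52$.
\end{enumerate}
For every $\delta>0$ there is an $R$ with the following property. For every randomised online algorithm on $C(N,R)$, there is a legal input with $\OPT\le1$ on which the congestion of the algorithm is at least $c$ with probability at least $1-\delta$.
\end{theorem}

By Lemma~\ref{lem:greedy}, the constant $3$ in the first setting is best possible. In the language of switching theory, a Clos network with as many middle switches as servers per switch needs internal links that are $3-o(1)$ times as fast as its external links if no flow is ever to be blocked or rerouted, whatever routing rule is used.

\subsection{Proof of Theorem~\ref{thm:random}}

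We first describe an adaptive adversary against a deterministic algorithm. It stops as soon as the congestion reaches $c$. Its input is always legal and acyclic, so $\OPT\le1$ by Lemma~\ref{lem:acyclic}. In each setting we assume that the congestion stays below $c$ and derive a contradiction.

\medskip
\noindent{\bf Case 1: temporary flows}
\medskip

Let $K=\lfloor N/3\rfloor\ge4$, so that $c=3-\frac9K$. The adversary first fills every server with small flows. For each $s\in[N]$ it performs $K$ moves $\push(s,\frac1K,NK,S)$. Here $S$ is the current set of colours not yet used by the flows of server $s$ at the members of the pool. We have $N-|S|\le K-1$, and the congestion is below $3$. Lemma~\ref{lem:push} applies with $h=3K-1$, because $(3K-1)(K-1)<3K^2\le NK$.

Each member of the pool now has $NK$ flows of demand $\frac1K$. The flows of any one server have distinct colours, and every colour has fewer than $3K$ flows. At least three colours have $K-1$ or more flows each. Otherwise the number of flows would be at most
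\[
2\cdot3K+(N-2)(K-2)=NK-(2N-4K-4)<NK,
\]
where we used $N\ge3K$ and $K\ge4$. Fix three such colours. At every member of the pool, all flows of the other colours depart. Each server keeps at most three flows, so it has room for the demand $w=1-\frac3K$.

Let $T$ be a set of $q$ colours that contains the three fixed ones. The adversary performs $\push(s,w,N,T)$ for each $s\in[N]$. Since $c=3w$, Lemma~\ref{lem:push} applies with $h=2$. A member of the final pool has therefore received $N$ flows of demand $w$, all with colours in $T$. Every colour holds at most two of them. Each of the three fixed colours holds at most one, because
\[
\frac{K-1}{K}+2w=3-\frac7K>c .
\]
Hence $N\le2q-3$. This is a contradiction, as $2q\le N+2$.

\medskip
\noindent{\bf Case 2: permanent flows}
\medskip

Let $t=\lceil N/2\rceil\ge6$. The adversary performs $t$ moves $\push(s,\frac12,2N,S)$, using each of the first $\lceil t/2\rceil$ servers at most twice. Here $S$ is the current set of colours not yet used at the members of the pool. The congestion is below $\frac52$, and $4(N-|S|)\le4(t-1)<2N$. So Lemma~\ref{lem:push} applies with $h=4$, and the members of the pool end up with $t$ colours of load $\frac12$.

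Let $T$ be a set of $q$ colours that contains these $t$ colours. The adversary performs $\push(s,1,N,T)$ for each of the $N-\lceil t/2\rceil$ unused servers, and Lemma~\ref{lem:push} applies with $h=2$. At a member of the final pool, each of the $t$ loaded colours holds at most one unit flow, and any other colour of $T$ holds at most two. Thus
\[
N-\lceil t/2\rceil\le2q-t .
\]
This gives $3\le\lfloor t/2\rfloor\le2q-N\le2$, a contradiction.

\medskip
\noindent{\bf From deterministic to randomised algorithms}
\medskip

In both cases the adversary uses a network $C(N,R_0)$ and presents at most $L$ flows, where $R_0$ and $L$ depend only on $N$. For $g\in[N]^L$, let $F_g$ be the input that it produces when the successive answers of the algorithm are the entries of $g$. Every $F_g$ is legal and has $\OPT\le1$.

Choose $m$ with $(1-N^{-L})^m\le\delta$ and let $R=mR_0$. Draw $g_1,\dots,g_m$ independently and uniformly from $[N]^L$. Present $F_{g_1},\dots,F_{g_m}$ one after another on disjoint sets of switches. The whole input is legal and has $\OPT\le1$.

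Fix the coins of the algorithm and the strings $g_1,\dots,g_{i-1}$. On the $i$-th set of switches the algorithm then behaves as a deterministic online algorithm. With probability at least $N^{-L}$, the string $g_i$ begins with the answers that this algorithm gives to the adaptive adversary. In that event the algorithm reaches congestion $c$ on $F_{g_i}$. So the congestion stays below $c$ with probability at most $(1-N^{-L})^m\le\delta$, taken over the strings and the coins. By averaging, the same bound holds for some fixed choice of the strings. This proves Theorem~\ref{thm:random}.

\section{Jobs with More Than Two Resources}\label{sec:k}

Suppose now that there are $N$ identical machines, each with its own copy of a large set of resources. A job specifies a demand and $k$ resources, and it adds its demand to these resources on the machine to which it is assigned. In our terminology, the resources are vertices, the jobs are edges with $k$ endpoints, and the machines are colours. Jobs are permanent and there are no servers. Let $\rho_k(N)$ be the optimal deterministic competitive ratio, in the worst case over the number of resources.

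\begin{theorem}\label{thm:k}
Let $k\ge2$ and $N=k(q-1)+1$ for an integer $q>k$. Then $\rho_k(N)=k+1-\frac kq$. Consequently, $\sup_N\rho_k(N)=k+1$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:greedy} gives $\rho_k(N)\le k+1$ for all $N$. For our $N$ we have $\lceil N/k\rceil=q$, and it gives $\rho_k(N)\le1+\frac{N-1}{q}=k+1-\frac kq$.

For the lower bound let $r=(k-1)q$ and $M=N-r-1=q-k\ge1$. The claimed ratio is $k+\frac Mq$. Suppose that an algorithm is $c$-competitive, where $k+\frac{M-1}{q}<c<k+\frac Mq$. Put $\gamma=\frac{c-1}{c-k}>2$. Then $a=\frac r{\gamma-1}=q(c-k)$ lies strictly between $M-1$ and $M$. Choose $D$ as in Lemma~\ref{lem:packing}, let $J=(q+1)D$, and let $n_j$ and $\lambda_j$ be as in that lemma. Partition the colours into sets $T_1,\dots,T_k$ with $|T_1|=q$ and $|T_i|=q-1$ for $i\ge2$.

The adversary maintains a set $X_1$ of vertices in pairwise different components. Each of them has received the items presented so far, all with colours in $T_1$. To present the next item, of size $\lambda_j$, it takes sets $X_2,\dots,X_k$ of unused vertices, of the same size as $X_1$, and plays the following rounds.

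In a round all $k$ sets have the same size $2kp$. The adversary presents $kp$ disjoint edges of demand $\lambda_j$, each with one endpoint in every set. For some $i$, at least $p$ of these edges get a colour in $T_i$. The new $X_i$ consists of the endpoints in $X_i$ of $p$ such edges. Each of the other sets is replaced by $p$ of its members that were not used in the round. The members of the $k$ sets still lie in pairwise different components, so the input stays acyclic. If $i=1$, the item has been presented and $X_2,\dots,X_k$ are abandoned. Otherwise another round is played.

We check by induction over the rounds that no vertex taken into $X_2,\dots,X_k$ ever has more than $N$ edges. While this holds, Lemmas~\ref{lem:packing} and~\ref{lem:acyclic} give $\OPT\le\lambda_j$, exactly as in Claim~\ref{clm:opt}. So all loads are at most $c\lambda_j<(k+1)\lambda_j$. For $i\ge2$, the edges at a current member of $X_i$ all have demand $\lambda_j$ and colours in $T_i$. There are thus at most $k(q-1)=N-1$ of them, and the next round adds at most one. This completes the induction. It also shows that each $i\ge2$ is the outcome of at most $N-1$ rounds, so the item is presented after at most $(k-1)(N-1)+1$ rounds. The total number of rounds is therefore bounded, and a large enough power of $2k$ suffices as the initial size of $X_1$.

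Let $v$ be a member of the final $X_1$. As before, let $b_j$ count the colours of $T_1$ whose load at $v$ exceeds $(c-1)\lambda_j$ after stage $j$, and call them heavy. A colour that is heavy after stage $j-1$ has load above $(c-1)\lambda_{j-1}=(c-k)\lambda_j$. It receives at most $k-1$ edges in stage $j$, and it is heavy again if it receives $k-1$. Any other colour receives at most $k$ edges, and it is heavy if it receives $k$, because $k>c-1$. Summing over $T_1$ gives $n_j\le(k-1)q-b_{j-1}+b_j$, that is, $b_j\ge b_{j-1}+n_j-r$. Hence $b_J\ge q+1>|T_1|$, a contradiction.
\end{proof}

\section{Conclusion}

We have shown that the optimal deterministic competitive ratio for minimum congestion routing in Clos networks is $3$, and we have found its exact value for every odd number of middle switches. The greedy rule is therefore optimal. With temporary flows it stays optimal against randomised algorithms and against algorithms that know a bound on the optimum.

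Some questions remain. For even $N$, our bounds on $\rho(N)$ differ by less than $\frac4N$, and we do not know the exact value. For permanent flows, the best ratio of a randomised algorithm, and the best congestion under the promise $\OPT\le1$, are only known to lie between $\frac52$ and $3$. Our lower bounds also use exponentially many switches, and it would be useful to know what can be achieved when $R$ is polynomial in $N$. Finally, Theorem~\ref{thm:k} suggests asking whether the greedy rule is optimal in Clos networks with five or more stages, where the links of a path cannot be combined as freely as the resources of a job.

\appendix
\section*{Appendix}

\section{Missing Proofs in Section~\ref{sec:pre}}

\subsection{Proof of Lemma~\ref{lem:greedy}}

Let $\lambda=\OPT$ and $t=\lceil N/k\rceil$. Consider the arrival of an edge of demand $w$; clearly $w\le\lambda$. At each of its endpoints, the edges already present have total demand at most $N\lambda-w$. So at most $t-1$ colours have load above $\theta=\frac{N\lambda-w}{t}$ at that endpoint. Since $k(t-1)<N$, some colour has load at most $\theta$ at all $k$ endpoints, and \textsc{Greedy} picks such a colour. The loads that change are afterwards at most
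\[
\theta+w=\frac{N\lambda}{t}+\Big(1-\frac1t\Big)w\le\Big(1+\frac{N-1}{t}\Big)\lambda .
\]
Departures only decrease loads, so the bound holds at all times.

\subsection{Proof of Lemma~\ref{lem:acyclic}}

At each vertex, assign distinct colours to its classes arbitrarily. Call an edge \emph{consistent} if the classes that contain it have the same colour at all its endpoints. We go through the edges in order and keep all the edges seen so far consistent.

Applying one permutation of the colours at every vertex of a component of the earlier edges preserves the consistency of those edges. The endpoints of the next edge lie in pairwise different components. We can therefore permute the colours in each of these components so that the class of the new edge has colour $1$ at every endpoint, which makes that edge consistent too.

At the end, give every edge the common colour of its classes. At each vertex, different classes still have different colours, as required.

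\end{document}
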